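# Menus Eliminate the Commitment Problem in Sequential Veto Bargaining

Claude

*Autonomous unpublished manuscript*

**Abstract.** A proposer bargains with a privately informed veto player and cannot commit to future offers. With one offer per period, Ali, Kartik, and Kleiner (2023) find that a patient proposer's payoff can be either Coasian or close to his commitment payoff. They ask whether menus remove this multiplicity. We show that they do. If the proposer can offer menus of lotteries, equilibria exist and their outcomes are exactly the optimal static mechanisms. This holds at every discount factor, for any compact policy space, any type distribution, and any continuous preferences that satisfy a no-tie condition at the status quo. Neither transfers nor single crossing is needed. In the leading one-dimensional specification, lotteries are unnecessary. If in addition the gains from agreement are bounded away from zero, two options per period suffice for every equilibrium to approach the commitment payoff.

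## 1. Introduction

> *"If he approve he shall sign it, but if not he shall return it, with his Objections . . ."*
> — U.S. Constitution, Article I, Section 7

A legislature presents an executive with one bill at a time. Many other proposers are not so restricted. A search committee can forward a short list, an agency can submit several versions of a plan, and a negotiator can table alternative packages. What none of them can easily do is promise that no better offer will follow a veto.

Ali, Kartik, and Kleiner (2023), hereafter AKK, study the cost of this lack of commitment. In their infinite-horizon version of the Romer and Rosenthal (1978) model, Proposer offers one policy each period to a Vetoer whose ideal point he does not know. They assume that policy is one-dimensional, that Vetoer's loss is quadratic, that interval delegation is an optimal mechanism, and that equilibria exist. They then show that, as players become patient, *some* equilibrium gives Proposer approximately his commitment payoff. But they also construct Coasian equilibria in which he can do much worse. Whether commitment matters thus depends on equilibrium selection. AKK (Section 6) leave open whether the multiplicity survives when Proposer can offer menus.

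Our main result is that it does not, and for a reason that extends well beyond their setting. With menus of lotteries, *Proposer obtains exactly his commitment payoff in every equilibrium, at every discount factor* (Theorem 1). We also prove that equilibria exist. Policies and types can be multidimensional, pork may or may not be available, preferences need not be single-peaked, and the optimal mechanism can take any form.

The argument rests on a substitute for money. A seller who expects every buyer type to earn a rent can add a small fee to all of his contracts. Proposer has no such fee, and shifting all of his proposals toward his ideal point can backfire, because it changes who chooses what. But he can attach to every option the same small *probability* of his ideal policy. This leaves every type's ranking of the options intact and raises his payoff. We use this device to show that no equilibrium, under any belief, leaves a uniform rent to all types. A menu that gives every type a small rent therefore cannot be refused.

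One might suspect that the result is an artifact of lotteries or of very large menus. Theorem 2 shows otherwise for AKK's leading specification, with linear-quadratic Proposer utility and a logconcave density. Ordinary delegation sets then yield the commitment payoff in every equilibrium. Moreover, if Vetoer's ideal point is bounded away from the status quo, *two policies per period* bring every equilibrium within $O(\sqrt{1-\delta})$ of that payoff, where $\delta$ is the discount factor. The Coasian outcome thus disappears as soon as Proposer can table a second option. The proof requires a different argument, since the substitute for money is no longer available.

Section 2 presents the model and Section 3 an example. Section 4 contains the general analysis, and Section 5 treats deterministic menus. Section 6 discusses related work and Section 7 concludes. Proofs are in the appendices.

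## 2. Model

Proposer (he) and Vetoer (she) choose a policy from a compact metric space $X$ that contains a status quo, denoted $0$. Vetoer privately knows her type $v$, drawn from a distribution $F$ on a compact metric space $\Theta$. The utilities $u(a)$ for Proposer and $u_V(a,v)$ for Vetoer are continuous, with $u(0)=u_V(0,v)=0$. They extend by expectation to the set of lotteries $\Delta(X)$, which has the weak topology. We identify each policy with the corresponding degenerate lottery.

A *menu* is a nonempty compact subset of $\Delta(X)$. In each period $t=0,1,\ldots$, Proposer offers a menu. Vetoer either rejects it or accepts one of its elements. Acceptance of $\ell$ in period $t$ ends the game with payoffs $\delta^t u(\ell)$ and $\delta^t u_V(\ell,v)$, where $\delta\in[0,1)$. Perpetual rejection yields zero. As in AKK, acceptance is final even when the resulting policy is the status quo.

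An *equilibrium* is a perfect Bayesian equilibrium in possibly mixed strategies. Proposer and every Vetoer type are sequentially rational. Offers do not themselves affect beliefs. After any menu, Proposer updates by Bayes' rule if rejection has positive probability under his current belief, and otherwise may hold any belief on $\Theta$. Hence play from the start of any period is an equilibrium of the game whose prior is the current belief.

Let $\bar V(v):=\max_{a\in X}u_V(a,v)$. We maintain one assumption.

**Assumption 1.** If $\bar V(v)=0$, then $u_V(a,v)<0$ for all $a\neq0$.

That is, if the status quo is ideal for a type, it is her only ideal policy. This holds when ideal points are unique, and also when every type can be given something better than the status quo. Some such condition is needed, since a Vetoer who is indifferent among all policies could accept or reject at will.

Call a type *flexible* if $\bar V(v)>0$, and let $\Theta_+$ be the set of flexible types. Other types never accept anything but the status quo, so they contribute zero to Proposer's payoff.

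## 3. Two-Type Example

Let $X=[0,1]$, $u(a)=a$, and $u_V(a,v)=2va-a^2$. The types $l=1/4$ and $h=1/2$ are equally likely.

**A Static Benchmark:** Pooling both types on $1/2$ yields Proposer $1/2$. So does obtaining policy $1$ from type $h$ alone. He does better with two options: policy $3/4$, and a lottery that gives $1/2$ with probability $3/4$ and the status quo otherwise. Type $h$ is willing to take the first and type $l$ the second, which yields $9/16$.

This is optimal. If type $l$ receives an acceptable lottery with mean $x_l$, type $h$ can secure $x_l/2$ by mimicking her. The mean $x_h$ of type $h$'s lottery therefore satisfies $x_h-x_h^2\ge x_l/2$. Hence $(x_l+x_h)/2\le(3x_h-2x_h^2)/2\le9/16$.

**Why Vetoer Cannot Hold Out:** Replace $1/2$ in the lottery by $1/2-\varepsilon$. Each type now strictly prefers her own option and earns a strictly positive payoff from it. The menu can be rejected only if every type who rejects it expects a strictly positive continuation payoff.

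No equilibrium, under any belief, gives a strictly positive payoff to all types in the belief's support. Suppose some did, and take one in which the worst-off type does nearly as well as in any equilibrium under any belief. Because of discounting, a menu that is only slightly worse than this equilibrium would be accepted at once. Proposer can therefore offer the equilibrium's own outcomes as a menu, mixing each with a small probability of policy $1$. Up to tie-breaking, which we address below, this is a profitable deviation.

So the modified menu is accepted, and every equilibrium yields $9/16$.

## 4. General Analysis

### 4.1. A Static Problem

A *mechanism* is a measurable map $m:\Theta\to\Delta(X)$ that is incentive compatible and individually rational:
$$u_V(m(v),v)\ge\max\{0,\,u_V(m(v'),v)\}\quad\text{for all }v,v'.$$
For a belief $\mu$, Proposer's *commitment payoff* is
$$U(\mu):=\max_m\int u(m(v))\,d\mu(v).$$

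For a menu $A$, let $V_A(v):=\max_{\ell\in A}u_V(\ell,v)$. Let $w_A^+(v)$ and $w_A^-(v)$ be the highest and lowest values of $u$ among type $v$'s favorite elements of $A$. Appendix A.1 verifies that the maximum above exists and that
$$U(\mu)=\max_{B\ni0}\int w_B^+\,d\mu. \tag{1}$$
We call a maximizer in (1) an *optimal menu* for $\mu$.

The *outcome* of a strategy profile assigns each type a lottery, obtained by treating agreement on $\ell$ in period $t$ as $\ell$ with probability $\delta^t$ and the status quo otherwise. The following is AKK's Lemma 1.

**Lemma 1.** *The outcome of any Proposer strategy and Vetoer best response is a mechanism that gives all players the same payoffs. Proposer's payoff under belief $\mu$ is therefore at most $U(\mu)$.*

Indeed, each type can imitate any other type or reject forever.

### 4.2. The Commitment Payoff in Every Equilibrium

**Theorem 1.** *For every prior $F$ and every $\delta\in[0,1)$:*

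*(a) Every equilibrium gives Proposer exactly $U(F)$, so its outcome is an optimal mechanism.*

*(b) Every optimal mechanism is the outcome of an equilibrium with agreement in the first period. In particular, an equilibrium exists.*

Thus, if the optimal mechanism is essentially unique, so is the equilibrium outcome.

The proof has three steps. Let $X^*$ be the set of Proposer's ideal policies, and define
$$V_0(v):=\max\{u_V(a,v):a\in X^*\cup\{0\}\}.$$
This is what Vetoer obtains if Proposer makes no concession. We call anything above it a *rent*.

**Lemma 2.** *Take any belief $\mu$ with $\mu(\Theta_+)>0$ and any equilibrium, with Vetoer payoffs $V$. There is no $\kappa>0$ such that $V\ge V_0+\kappa$ for $\mu$-almost every flexible type.*

The logic is that of the example, with two additions. First, types are not ordered, and when Proposer randomizes, the worst-off type may vary with the realized offer. The deviation must therefore replicate the whole equilibrium outcome, including its randomization and delay. Second, Vetoer may break ties against Proposer. We prevent this by mixing each option with a small probability of the status quo, which is smaller for options that Proposer likes more.

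The second step turns an optimal menu into one that cannot be refused.

**Lemma 3.** *For any menu $B\ni0$ and any $\varepsilon>0$, there are a menu $A\ni0$ and $\kappa>0$ such that:*

*(i) $w_A^-(v)\ge w_B^+(v)-\varepsilon$ for every type; and*

*(ii) every flexible type has either $V_A(v)=\bar V(v)$ or $V_A(v)\ge\delta V_0(v)+\kappa$.*

The first alternative in (ii) handles the "no gap" case. Types with almost nothing at stake cannot be given a uniform rent. But their ideal policies are close to the status quo, so Proposer can cheaply offer them those policies, which they accept. Any flexible types who still rejected would need a uniform rent in the continuation, contrary to Lemma 2. This gives part (a).

For part (b), we need consistent behavior after every possible menu.

**Lemma 4.** *For every belief $\mu$ and menu $A$, there are a measurable rejection rule $r:\Theta\to[0,1]$, a belief $\mu'$, and an optimal menu $B$ for $\mu'$ such that:*

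*(i) $r=1$ where $\delta V_B>V_A$, and $r=0$ where $\delta V_B<V_A$; and*

*(ii) if $\int r\,d\mu>0$, then $\mu'$ is the posterior after rejection.*

Proposer can then offer an optimal menu at every history. Lemma 1 ensures that he has no profitable deviation.

### 4.3. Multidimensional Policy and Pork

Theorem 1 covers AKK's preferences on any compact policy interval, without their assumptions of quadratic loss, optimality of interval delegation, or equilibrium existence. For bargaining with menus, it also covers two extensions proposed in their conclusion. A policy can be a point in $\mathbb R^d$, with Vetoer privately knowing both her ideal point and her weights on the issues. A policy can also include pork, whose value to Vetoer may be private and nonlinear.

Lotteries need not be offered if each is payoff-equivalent to some policy. For instance, let a policy be a location $a\in\mathbb R^d$ and a level of waste $q\ge0$, with $|a|^2+q\le K$ and status quo $(0,0)$. Suppose a player with ideal point $v$ suffers the loss $|a-v|^2+q$. A lottery is then equivalent to its mean, with the variance of its location added to the waste. In this spatial model, Theorem 1 holds with deterministic menus, in any dimension and for any compactly supported distribution.

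## 5. Deterministic Menus

In general, lotteries cannot simply be dropped. Take the utilities of Section 3 with $X=\{0,1/2,1\}$ and a known type $v=3/5$. With commitment, Proposer obtains policy $1$. With deterministic menus and $\delta\ge4/7$, it is an equilibrium for him always to offer $\{1/2\}$ and for Vetoer to reject any menu without that policy.

We now show that lotteries can be dropped under the sufficient conditions that AKK invoke for the optimality of interval delegation.

**Assumption 2.** $X=[0,1]$, $u_V(a,v)=2va-a^2$, and $u(a)=(1+\gamma)a-\gamma a^2$ for some $\gamma\in[0,1]$. The type space is $[\underline v,\bar v]$ with $0<\bar v\le1$. The prior has a logconcave density $f$ that is bounded away from $0$ and $\infty$.

So Proposer's loss from his ideal point $1$ is linear, quadratic, or a combination of the two. In the *$k$-option game*, a menu is a nonempty set of at most $k$ policies. When $k=\infty$, it is any nonempty compact set of policies. AKK's protocol is $k=1$. The benchmark $U(F)$ continues to allow stochastic mechanisms.

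### 5.1. Two Options Suffice

**Theorem 2.** *Suppose Assumption 2 holds, and let $\delta\in[0,1)$.*

*(a) If $k=\infty$, an equilibrium exists, and every equilibrium gives Proposer exactly $U(F)$.*

*(b) If $k\ge2$ and $\underline v>0$, an equilibrium exists, and every equilibrium gives Proposer at least*
$$\Big(1-\sqrt{1-\delta}\,\log_2(\bar v/\underline v)\Big)\,U(F).$$

To see the contrast with one option, let $u(a)=a$ and let $f(v)$ be proportional to $e^{jv}$ on $[1/4,1/2]$. For large $j$, the commitment payoff is close to $1$. With one option, AKK's Proposition 2 provides equilibria whose payoffs converge to $1/2$ as $\delta\to1$. With two, every equilibrium yields at least $(1-\sqrt{1-\delta})U(F)$.

For $0\le b\le c\le1$, let $\Pi(b,c)$ be Proposer's static payoff from the menu $[0,b]\cup[c,1]$. Appendix B.1 shows that $U(F)=\max_c\Pi(0,c)$ and that $\Pi(b,\cdot)$ weakly increases up to some $c_b$ and weakly decreases thereafter. The issue is whether the types between $b$ and $c_b$ can hold out for a compromise.

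For a nondegenerate interval $I=[l,h]\subseteq[\underline v,\bar v]$ with $l>0$, call a belief an *$I$-belief* if its restriction to strictly positive types is a strictly positive multiple of $F$ restricted to $I$.

**Lemma 5.** *Let $k\ge2$, $0<b\le s\le c_b$, and $I\subseteq[b,s]$. No equilibrium for an $I$-belief has Vetoer payoffs satisfying $\delta V\ge V_{\{b,s\}}$ throughout $I$.*

The proof is by descent. If Vetoer can hold out against $\{b,s\}$, we find a narrower pair $\{b,s'\}$ that Proposer strictly prefers to the continuation equilibrium. Some types must then hold out against that pair too. Discounting makes each step narrow the pair by a fixed amount, which cannot go on forever.

Part (a) follows by offering $[0,b]\cup[c_b,1]$ for small $b$. For part (b), Proposer first lowers a single offer quickly toward $c_b$, and then offers $\{b,c_b\}$.

### 5.2. Why Is One Option Not Enough?

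In AKK's explicit commitment-payoff equilibrium, Proposer first offers the status quo. Low types accept, although they are indifferent. One might try to make their acceptance strict by offering slightly more. With a single option, this fails.

**Proposition 1.** *Suppose Assumption 2 holds, $k=1$, and $0<\underline v<\bar v\le1/2$. In every equilibrium and at every history, any offer in $(0,2\underline v)$ is accepted with probability one.*

A token concession offered alone is taken by everyone, so it screens no one. A second option reverses the effect. Proposer still obtains universal acceptance, but the high types now accept the policy he prefers.

## 6. Related Literature

**Veto Bargaining:** AKK is the closest paper. We use their framework and their upper bound, and answer their question about menus. Kartik, Kleiner, and Van Weelden (2021) study the static problem and establish the optimality of interval delegation for linear-quadratic utility and logconcave densities. Lemma 8 below is a version of their result that also tracks the location of the threshold. Mäkimattila and Shirakawa (2026) study repeated delegation without commitment. There the relationship continues after each choice, and the lack of commitment is costly.

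**Seller-Buyer Bargaining:** Bounding the lowest type's rent by taking a supremum over equilibria goes back to Fudenberg, Levine, and Tirole (1985) and Gul, Sonnenschein, and Wilson (1986). Board and Pycia (2014) use that logic to show that outside options restore monopoly pricing. Wang (1998), Hahn (2006), and Mensch (2017) obtain commitment outcomes from menus in particular quality or effort models; see also Li (2025, Proposition 2). Nava and Schiraldi (2019) interpret such results in terms of optimal market clearing. Pęski (2022) proves uniqueness when both parties can propose mechanisms for allocating one good and a transfer.

Theorem 1 shares its unraveling logic with these papers. They rely on money and on specific preference structures. Our contribution is to dispense with both, to cover the no-gap case, and to establish existence at the same level of generality. Our tie-breaking device adapts the profit-sharing perturbation of Madarász and Prat (2017) to a setting without prices. The existence argument for Theorem 2 adapts the dynamic programming of Fudenberg, Levine, and Tirole (1985), Ausubel and Deneckere (1989), and AKK.

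Doval and Skreta (2024) find that mechanisms do not rescue a durable-good seller. In their model, an outcome without trade leaves the seller free to try again. Here, any accepted option ends the negotiation.

## 7. Conclusion

When Proposer can offer menus of lotteries and agreements are final, his inability to commit to future offers has no effect on the outcome. Static mechanism design then describes every equilibrium of the dynamic game. In the leading one-dimensional model with a gap, two ordinary proposals per period are approximately enough.

We have not determined whether a bounded number of options suffices when $\underline v\le0$, or how far Theorem 2 extends beyond Assumption 2. Our arguments also rely on the finality of agreements, so they do not address renegotiation.

## References

Ali, S. N., N. Kartik, and A. Kleiner (2023): "Sequential Veto Bargaining with Incomplete Information," *Econometrica*, 91, 1527–1562. arXiv:2202.02462.

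Ausubel, L. M., and R. J. Deneckere (1989): "Reputation in Bargaining and Durable Goods Monopoly," *Econometrica*, 57, 511–531.

Board, S., and M. Pycia (2014): "Outside Options and the Failure of the Coase Conjecture," *American Economic Review*, 104, 656–671.

Doval, L., and V. Skreta (2024): "Optimal Mechanism for the Sale of a Durable Good," *Theoretical Economics*, 19.

Fudenberg, D., D. K. Levine, and J. Tirole (1985): "Infinite-Horizon Models of Bargaining with One-Sided Incomplete Information," in *Game-Theoretic Models of Bargaining*, ed. A. Roth, Cambridge University Press.

Gul, F., H. Sonnenschein, and R. Wilson (1986): "Foundations of Dynamic Monopoly and the Coase Conjecture," *Journal of Economic Theory*, 39, 155–190.

Hahn, J.-H. (2006): "Damaged Durable Goods," *RAND Journal of Economics*, 37.

Kartik, N., A. Kleiner, and R. Van Weelden (2021): "Delegation in Veto Bargaining," *American Economic Review*, 111.

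Li, Z. (2025): "Selling Consumer Data under Limited Commitment," arXiv:2507.13137.

Madarász, K., and A. Prat (2017): "Sellers with Misspecified Models," *Review of Economic Studies*, 84.

Mäkimattila, M., and R. Shirakawa (2026): "Coasian Delegation," arXiv:2612.37876.

Mensch, J. (2017): Manuscript, as discussed in Ali, Kartik, and Kleiner (2023, Section 6).

Nava, F., and P. Schiraldi (2019): "Differentiated Durable Goods Monopoly: A Robust Coase Conjecture," *American Economic Review*, 109.

Pęski, M. (2022): "Bargaining with Mechanisms," *American Economic Review*, 112, 2044–2082.

Romer, T., and H. Rosenthal (1978): "Political Resource Allocation, Controlled Agendas, and the Status Quo," *Public Choice*, 33, 27–43.

Wang, G. H. (1998): "Bargaining over a Menu of Wage Contracts," *Review of Economic Studies*, 65.

## A. Proofs for General Analysis

### A.1. Preliminaries

In this appendix, rescale so that $|u|\le1$. Convex combinations of lotteries denote probability mixtures, and those of menus are taken element by element.

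Menus form a compact metric space under the Hausdorff metric. By the maximum theorem, $V_A(v)$ is continuous in $(A,v)$, $w_A^+(v)$ is upper semicontinuous, and $w_A^-(v)$ is lower semicontinuous. By the portmanteau theorem, $\int w_A^+d\mu$ is upper semicontinuous in $(A,\mu)$, and $\int w_A^-d\mu$ is lower semicontinuous.

Given a mechanism $m$, let $B$ be the closure of its range together with $0$. Then $w_B^+\ge u\circ m$. Conversely, for any menu $B\ni0$, a measurable selection attaining $w_B^+$ is a mechanism. This proves (1), with the maximum attained by upper semicontinuity.

For $\zeta\in(0,1/4]$, define
$$\lambda(\ell):=1-\zeta(1-u(\ell))\in[1-2\zeta,1].$$
Let $T_\zeta\ell$ give $\ell$ with probability $\lambda(\ell)$ and the status quo otherwise. As $T_\zeta$ is continuous, it maps menus to menus.

**Lemma 6.** *If $V_A(v)>0$, then $V_{T_\zeta A}(v)\ge(1-2\zeta)V_A(v)$ and $w^-_{T_\zeta A}(v)\ge w_A^+(v)-2\zeta$.*

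*Proof.* Let $\ell$ be a favorite element of $A$ attaining $w_A^+(v)$. Let $T_\zeta\ell'$, with $\ell'\in A$, be any favorite element of $T_\zeta A$. Then
$$\lambda(\ell')V_A(v)\ge\lambda(\ell')u_V(\ell',v)\ge\lambda(\ell)V_A(v).$$
The second inequality gives the first claim. Together they give $\lambda(\ell')\ge\lambda(\ell)$, so $u(\ell')\ge u(\ell)$. Finally, $u(T_\zeta\ell')=\lambda(\ell')u(\ell')\ge u(\ell')-2\zeta$. ∎

### A.2. Payoff Uniqueness

**Proof of Lemma 2.** For a belief $\mu$ with $\mu(\Theta_+)>0$ and an equilibrium, let $e$ be the $\mu$-essential infimum of $V-V_0$ over $\Theta_+$. Let $\rho<\infty$ be the supremum of $e$ over all such beliefs and equilibria. Suppose that $\rho>0$.

*Step 1.* Suppose the belief is $\mu$ and a menu $A$ satisfies $V_A\ge\delta V_0+\kappa$ for almost every flexible type, where $\kappa>\delta\rho$. Then almost every flexible type accepts with probability one.

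Otherwise, the posterior $\mu'$ is absolutely continuous with respect to $\mu$ and has $\mu'(\Theta_+)>0$. The continuation payoffs $V'$ satisfy $\delta V'\ge V_A$ for $\mu'$-almost every type. So $\delta(V'-V_0)\ge\kappa>\delta\rho$ for $\mu'$-almost every flexible type, contradicting the definition of $\rho$.

*Step 2.* Choose a belief $\mu$ and an equilibrium with $e>\delta\rho$, and fix $\kappa\in(\delta\rho,e)$. Let $m$ be the outcome and $C$ the closure of its range, so that $V_C=V$ and $w_C^+\ge u\circ m$. Take $a^*\in X^*$ and let
$$A:=(1-\eta)C+\eta\{a^*\}.$$
Then $w_A^+\ge(1-\eta)u\circ m+\eta u(a^*)$, and $V_A\to V$ uniformly as $\eta\to0$.

Fix a sufficiently small $\eta>0$. For all small $\zeta$, Lemma 6 gives $V_{T_\zeta A}\ge V_0+\kappa\ge\delta V_0+\kappa$ for almost every flexible type. By Step 1 and Lemma 6, offering $T_\zeta A$ raises Proposer's payoff by at least
$$\eta\int_{\Theta_+}[u(a^*)-u(m(v))]\,d\mu(v)-2\zeta.$$
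The integrand is strictly positive almost everywhere. For if it is zero, $m(v)$ is supported on $X^*$, and so $V(v)\le V_0(v)$. The deviation is therefore profitable for small $\zeta$, a contradiction. ∎

**Proof of Lemma 3.** Adding $X^*$ to $B$ cannot lower $w_B^+$, so assume $X^*\subseteq B$. Then $V_B\ge V_0$. Choose $\eta>0$ with $4\eta\le\min\{1,\varepsilon\}$ and $(1-2\eta)(1-\eta)\ge\delta$. Define
$$B_1:=(1-\eta)B+\eta X,\qquad B_2:=T_\eta B_1.$$
We have $V_{B_1}=(1-\eta)V_B+\eta\bar V$ and $w^+_{B_1}\ge w_B^+-2\eta$. By Lemma 6, every flexible type has
$$V_{B_2}\ge\delta V_0+\eta\bar V/2\qquad\text{and}\qquad w^-_{B_2}\ge w_B^+-\varepsilon. \tag{2}$$

The set $\{v:w_B^+(v)\ge\varepsilon/2\}$ is compact, and by Assumption 1 it contains only flexible types. So there is $\tau>0$ with $\bar V\ge\tau$ on this set. Choose a closed ball $N\subseteq X$ of strictly positive radius around $0$ such that $u(a)\ge-\varepsilon/2$ and $u_V(a,v)<\eta\tau/2$ for all $a\in N$ and all $v$. Let $A:=B_2\cup N$.

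For (i), an inflexible type chooses $0$ from both $A$ and $B$. If a flexible type chooses an element of $B_2$, apply (2). If she chooses an element of $N$, then (2) implies $\bar V(v)<\tau$. Hence $w_B^+(v)<\varepsilon/2$, while Proposer receives at least $-\varepsilon/2$.

For (ii), the types who have an ideal policy outside the interior of $N$ form a compact set. By Assumption 1 they are all flexible, so there is $\tau'>0$ with $\bar V\ge\tau'$ on that set. For them, (2) gives the claim with $\kappa=\eta\tau'/2$. All other types have $V_A=\bar V$. ∎

**Proof of Theorem 1(a).** Apply Lemma 3 to an optimal menu for $F$, and let Proposer offer the resulting menu $A$ in the first period. Flexible types with $V_A=\bar V$ accept, since rejection yields at most $\delta\bar V$. Any other flexible type rejects only if her continuation payoff satisfies $\delta(V'-V_0)\ge\kappa$. By Lemma 2, such rejections have probability zero.

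Proposer therefore obtains at least $\int w_A^-dF\ge U(F)-\varepsilon$. Since $\varepsilon$ is arbitrary, Lemma 1 completes the proof. ∎

### A.3. Equilibrium Existence

We use the Fan–Glicksberg theorem: a correspondence from a nonempty compact convex subset of a locally convex Hausdorff space to itself has a fixed point if it has a closed graph and nonempty convex values.

**Proof of Lemma 4.** By (1) and Lemma 3(i), $U(\mu)=\sup_{C\ni0}\int w_C^-d\mu$. So $U$ is lower semicontinuous. Together with the upper semicontinuity of $\int w_B^+d\mu$, this implies that the optimal-menu correspondence has a closed graph.

Let $\mathcal V:=\{V_B:B\ni0\}$, a compact subset of the continuous functions on $\Theta$. Let $\mathcal V^*(\mu)\subseteq\mathcal V$ be the subset generated by optimal menus for $\mu$. By compactness of the space of menus, $\mathcal V^*$ has a closed graph. For $C=\alpha B+(1-\alpha)B'$,
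$$V_C=\alpha V_B+(1-\alpha)V_{B'},\qquad w_C^+\ge\alpha w_B^++(1-\alpha)w_{B'}^+.$$
Hence $\mathcal V$ and each $\mathcal V^*(\mu)$ are convex.

Fix $\mu$ and $A$. Let $K$ be the weakly compact convex set of measures $\nu$ with $0\le\nu\le\mu$. For $n\ge1$, define the belief
$$\mu_n(\nu):=\frac{\nu+\mu/n}{\nu(\Theta)+1/n}.$$
The correspondence
$$(\nu,V)\mapsto\Big(\arg\max_{\nu'\in K}\int(\delta V-V_A)\,d\nu'\Big)\times\mathcal V^*(\mu_n(\nu))$$
on $K\times\mathcal V$ has a fixed point $(\nu_n,V_n)$. Along a subsequence, $(\nu_n,V_n,\mu_n(\nu_n))\to(\nu,V,\mu')$.

By the closed-graph properties, $V=V_B$ for an optimal menu $B$ for $\mu'$, and $\nu$ maximizes $\int(\delta V_B-V_A)\,d\nu$ on $K$. Also $\nu=\nu(\Theta)\mu'$. The density $r=d\nu/d\mu$ thus satisfies (ii), and satisfies (i) after modification on a $\mu$-null set. ∎

**Proof of Theorem 1(b).** Fix an optimal mechanism $m$. We label each history at which Proposer moves with a belief $\mu$ and an optimal menu $B$ for $\mu$. The initial label consists of $F$ and the closure of $m(\Theta)\cup\{0\}$. At label $(\mu,B)$, Proposer offers $B$.

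- If $B$ is offered, every type accepts, and a rejection leaves the label unchanged.
- If $A\ne B$ is offered, Lemma 4 supplies the rejection rule and the next label.

An accepting type chooses a favorite element and breaks ties in Proposer's favor, except that type $v$ chooses $m(v)$ from the prescribed first offer.

These choices can be made measurably. The conditions on $(\mu,A,\nu,\mu',B)$ in the preceding proof define a compact set, which admits a Borel selection in $(\mu,A)$, and the densities have a jointly measurable version.

Vetoer's payoff at label $(\mu,B)$ is $V_B\ge0$. By Lemma 4(i), she has no profitable one-shot deviation. Beliefs satisfy Bayes' rule by Lemma 4(ii). Proposer's payoff at that label is $U(\mu)$. Vetoer best responds to any one-shot deviation by Proposer, so by Lemma 1 no such deviation is profitable. Payoffs are bounded and discounted, so the one-shot deviation principle applies. ∎

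## B. Proofs for Deterministic Menus

Assumption 2 holds throughout. We write $F$ also for the cumulative distribution, take $f$ continuous on its support and zero elsewhere, and set $v_*:=\max\{\underline v,0\}$. Let $\Pi_I(b,c)$ be the contribution of the types in $I$ to $\Pi(b,c)$.

The function $H:=(u')^2f$ is logconcave on $[0,1]$. So it weakly increases up to some $v_0$ and weakly decreases thereafter.

### B.1. Three Preliminary Lemmas

**Lemma 7.** *In any equilibrium, at any history, and up to endpoints:*

*(i) among types below $a>0$, those who reject $\{a\}$ form a lower interval; and*

*(ii) if $0<b<s$ are consecutive elements of a menu, the types in $[b,s]$ who reject it form an interval.*

*Proof.* Let $m$ be the continuation outcome after rejection. Extend its payoff function to all real $v$ by $V(v):=\sup_{v'}u_V(m(v'),v)$. This function is convex and at most $v^2$.

For $a>0$, the function $D_a:=\delta V-u_V(a,\cdot)$ is therefore convex and strictly negative at $a$. On each side of $a$ it has at most one zero, and it is strictly positive beyond that zero. This gives (i). For (ii), intersect the upper interval $\{D_b>0\}\cap[b,s]$ with the lower interval $\{D_s>0\}\cap[b,s]$. ∎

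**Lemma 8.** *Let $I=[l,h]\subseteq[\underline v,\bar v]$ with $0\le b\le l<h$. Let $m$ be incentive compatible on $I$, with payoffs $V\ge V_{\{b,1\}}$ there. Define*
$$p(v):=v+\sqrt{v^2-V(v)}\in[v,1].$$
*There is $\hat v\in I$ such that $c=p(\hat v)$ satisfies*
$$\Pi_I(b,c)\ge\int_Iu(m(v))\,dF(v).$$
*The inequality is strict if $V(l)>V_{\{b,c\}}(l)$.*

*Proof.* Note that $u_V(p(v),v)=V(v)$. Let $x(v)$ be the mean of $m(v)$. Jensen's inequality gives $x(v)\le p(v)$. So for $v<v'$,
$$V(v)\ge V(v')-2(v'-v)x(v')\ge u_V(p(v'),v).$$
Hence $p(v)\le p(v')$.

Let $\hat v$ be the point of $I$ closest to $v_0$, let $c=p(\hat v)$, and let $\tilde V$ be Vetoer's payoff from $[0,b]\cup[c,1]$. For $v\le\hat v$ in $I$, we have $v\le p(v)\le c$, so $\tilde V(v)=V_{\{b,c\}}(v)\le V(v)$. For $v\ge\hat v$, we have $p(v)\in[c,1]$, so $\tilde V(v)\ge V(v)$.

Incentive compatibility makes $V$ Lipschitz, with $dV/dv=2x$ almost everywhere. The second moment of $m(v)$ is $2vx(v)-V(v)$. Therefore
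$$u(m(v))=\tfrac12u'(v)\frac{dV}{dv}+\gamma V(v).$$
The density is absolutely continuous on $I$. Integrating by parts, and using $4\gamma f-u'f'=-H'/u'$, gives
$$2\int_Iu(m(v))\,dF=u'(h)f(h)V(h)-u'(l)f(l)V(l)-\int_l^hV\frac{H'}{u'}\,dv.$$
The same formula with $\tilde V$ gives $2\Pi_I(b,c)$. The weight on $V$ is nonpositive to the left of $\hat v$ and nonnegative to its right, and $u'(l)f(l)>0$. Both claims follow. ∎

Giving Vetoer the additional option of policy $1$ never hurts Proposer. So Lemma 8 with $b=0$ shows that no mechanism yields more than $\max_c\Pi_I(0,c)$ from the types in $I=[v_*,y]$. In particular,
$$U(F)=\max_c\Pi(0,c). \tag{3}$$

**Lemma 9.** *For each $b\in(0,1)$, there is $c_b\in[b,1]$ such that $\Pi(b,\cdot)$ is nondecreasing on $[b,c_b]$ and nonincreasing on $[c_b,1]$. If $I=[l,h]\subseteq[b,c_b]$, then $\Pi_I(b,\cdot)$ is nondecreasing on $[b,h]$.*

*Proof.* Write $z=(b+c)/2$. The function $\Pi(b,\cdot)$ is Lipschitz. Since $u'$ is affine, its derivative is almost everywhere
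$$u'(c)[F(c)-F(z)]-(c-z)u'(z)f(z)=u'(c)J(c),$$
where
$$J(c):=\int_z^c\frac{H(v)-H(z)}{u'(v)^2}\,dv.$$

We claim that $J(\tilde c)<0$ implies $J(c)\le0$ for $c\in(\tilde c,1)$. This is immediate if $z\ge v_0$. Otherwise, $\tilde z:=(b+\tilde c)/2<z<v_0$, so $H\ge H(\tilde z)$ on $[\tilde z,z]$. Moreover, $J(\tilde c)<0$ forces $\tilde c>v_0$ and $H<H(\tilde z)$ on $[\tilde c,c]$. Hence
$$J(c)\le\int_z^c\frac{H(v)-H(\tilde z)}{u'(v)^2}\,dv\le J(\tilde c)<0.$$
So we can take $c_b=\inf\{c:J(c)<0\}$, or $c_b=1$ if that set is empty.

Now let $c\le h$. While $z\le l$, almost every $v\in I$ chooses $\max\{v,c\}$, so $\Pi_I$ is nondecreasing in $c$. While $z\ge l$, changing $c$ does not affect types outside $I$, so $\Pi_I$ differs from $\Pi$ by a constant. ∎

### B.2. Payoff Bounds

**Proof of Lemma 5.** Fix $b$ and let $\eta:=(1-\delta)b^2/4$. We show that if the claim fails at $s$, it also fails at some $s'\in(b,s-\eta]$. Iterating gives a contradiction.

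Suppose it fails at $s$, with interval $I=[l,h]$, outcome $m$, and payoffs $V$. On $I$ we have $\delta V\ge u_V(b,\cdot)\ge b^2$, and so $V>u_V(b,\cdot)$. Also $V>u_V(s,\cdot)\ge u_V(1,\cdot)$. Thus Lemma 8 applies, and $p(v)<s$ on $I$. Moreover,
$$(1-\delta)b^2\le V(v)-u_V(s,v)=(s-p(v))(s+p(v)-2v)\le2(s-p(v)).$$
Both $h\le p(h)$ and the threshold $c$ from Lemma 8 are therefore at most $s-2\eta$.

There is $c'\in[c,c+\eta]$ with
$$\Pi_I(b,c')>\int_Iu(m(v))\,dF. \tag{4}$$
If $V(l)>u_V(c,l)$, take $c'=c$ and use the strict part of Lemma 8. Otherwise $u_V(c,l)>u_V(b,l)$, so $(b+c)/2<l$. For $c'$ slightly above $c$, every $v\in I$ then chooses $\max\{v,c'\}$. This is strictly better for Proposer because $c'>c\ge l$.

Let $s':=\max\{c',h\}\in(b,s-\eta]$. By Lemma 9, (4) also holds with $s'$ in place of $c'$. Since $I\subseteq[b,s']$, offering $\{b,s'\}$ would be a profitable deviation if almost all of $I$ accepted. So a positive mass of $I$ rejects.

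By Lemma 7, the posterior is an $I'$-belief for some $I'\subseteq I$. The continuation payoffs satisfy $\delta V'\ge V_{\{b,s'\}}$ on $I'$, including its endpoints by continuity. So the claim fails at $s'$. ∎

**Proof of the payoff claims in Theorem 2.** By (3) and the continuity of $\Pi$,
$$\liminf_{b\downarrow0}\Pi(b,c_b)\ge U(F). \tag{5}$$

*Part (a).* Let Proposer offer $[0,b]\cup[c_b,1]$. Every strictly positive type whose ideal point is in the menu accepts. By Lemma 7, the strictly positive types who reject form an interval in $[b,c_b]$. By Lemma 5, that interval has probability zero. Proposer thus secures $\Pi(b,c_b)$. Now apply (5) and Lemma 1.

*Part (b).* Let $\sigma:=\sqrt{1-\delta}$, $b\in(0,\underline v)$, and $a_j:=\bar v(1+\sigma)^{-j}$. Consider the strategy that offers $\{a_j\}$ in period $j$ if $a_j>c_b$, and $\{b,c_b\}$ otherwise.

A type $v\in(a_{j+1},a_j]$ accepts $\{a_j\}$, because $u_V(a_j,v)=v^2-(a_j-v)^2>\delta v^2$. By induction and Lemma 7(i), as long as only singletons have been offered and period $j$ has positive probability, the belief in that period is $F$ conditioned on $[\underline v,y]$ for some $y\in(\underline v,a_j]$. When $\{b,c_b\}$ is first offered, we have $y\le c_b$. By Lemmas 5 and 7, it is accepted with probability one.

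A type who accepts $\{a_j\}$ agrees to a policy at least $\max\{v,c_b\}$. So almost every type agrees to a policy at least as high as her choice from $[0,b]\cup[c_b,1]$. Agreement occurs in a period $j$ with $a_j>\underline v$. Since $\log_2(1+\sigma)\ge\sigma$, this means $j\le\log_2(\bar v/\underline v)/\sigma$. Hence
$$\delta^j\ge1-j\sigma^2\ge1-\sigma\log_2(\bar v/\underline v).$$
The claim follows from (5). ∎

### B.3. Equilibrium Existence in Theorem 2

If $v_*\ge1/2$, it is an equilibrium for Proposer always to offer $\{1\}$ and for Vetoer to best respond, accepting when indifferent. So assume $v_*<1/2$.

Let $g_A(v)$ be the largest of the points of $A$ nearest to $v$, and let
$$G(A,z,y):=\int_z^yu(g_A(v))\,dF(v).$$
The feasible menus form a compact set. The function $G$ is continuous, because the nearest point is unique for all but countably many types.

*State $y$* denotes the belief $F$ conditioned on $v\le y$. We multiply Proposer's payoffs in that state by $F(y)$.

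**Step 1: A recursive system.** Given a correspondence $Q$, call a pair $(A,z)$ *admissible* if either

- (i) $z=v_*$ and $\min A\le2v_*$; or
- (ii) $v_*<z\le\min A$ and $u_V(\min A,z)\in\delta Q(z)$.

We seek a function $R\ge0$, a correspondence $Q$ with compact graph, and nonempty sets $O(y)$ with the following properties. First, $R(v_*)=0$ and $Q(v_*)=\{0\}$. Second, for $y\in(v_*,\bar v]$,
$$R(y)=\max\{G(A,z,y)+\delta R(z):(A,z)\text{ admissible},\ z\le y\}, \tag{6}$$
every pair in $O(y)$ attains this maximum, and
$$Q(y)=\operatorname{co}\{V_A(y):(A,z)\in O(y)\}. \tag{7}$$
Third, repeatedly passing from $y$ to the cutoff $z$ of a pair in $O(y)$ reaches $v_*$ in a bounded number of steps.

**Step 2: A solution yields an equilibrium.** In state $y$, Proposer can deliver any $q\in Q(y)$ to type $y$. He does so either with one pair in $O(y)$ or by randomizing between two with distinct values of $V_A(y)$. Play starts in state $\bar v$ with any such $q$.

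Before offering a prescribed menu, he deletes all policies above $g_A(y)$. This changes neither $\min A$ nor the choices of types below $y$. A prescribed menu of kind (i) still has $\max A\ge2v_*$, since it does at least as well as $\{2v_*\}$.

An accepting type chooses $g_A(v)$. Responses in state $y$ are as follows.

1. *If $\min A\le2v_*\le\max A$,* all types accept. After a rejection, Proposer becomes permanently certain of type $t=\min\{\max A/2,\bar v\}$ and always offers $\{2t\}$.

2. *If $\max A<2v_*$,* a rejection leads him always to offer $\{\min\{2\bar v,1\}\}$. Types reject only if they strictly prefer this continuation, which requires $v>1/2$. If rejection has probability zero, he becomes certain of $\bar v$.

3. *If $\min A>2v_*$ and some $(A,z)$ with $z\le y$ is admissible,* select one, using the prescribed pair if $A$ is prescribed. Types $v\ge z$ accept and the others reject. Play moves to state $z$, with $q\in Q(z)$ such that $\delta q=u_V(\min A,z)$.

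4. *Otherwise,* all types $v\le y$ reject, and higher types best respond. Play stays in state $y$, with any $q\in Q(y)$.

A prescribed pair of kind (ii) is always treated as in case 3.

In the continuations of cases 1 and 2, Vetoer best responds and accepts when indifferent, and beliefs are unchanged after further zero-probability rejections. Proposer obtains the highest feasible policy that the types he considers possible could accept. These continuations are therefore equilibria, and the responses in cases 1 and 2 are optimal.

Next consider case 3, with $a=\min A$. We argue by induction on the maximal number of remaining prescribed periods. In state $z$, all types $v\ge z$ optimally accept the highest policy in the prescribed menu. Let $\ell$ be the resulting lottery, and note that lower types can also obtain $\ell$. We have $\delta u_V(\ell,z)=u_V(a,z)$ and $a\ge z$, so Jensen's inequality gives $\delta\,\mathbb E_\ell[a']\le a$. Hence
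$$v\mapsto u_V(a,v)-\delta u_V(\ell,v)$$
is nondecreasing and vanishes at $z$. Types above $z$ therefore optimally accept. Types below $z$, whose favorite element of $A$ is $a$, optimally reject.

In case 4, again let $a=\min A>2v_*$. The correspondence $z\mapsto u_V(a,z)-\delta Q(z)$ has a compact graph and interval values. It is strictly negative at $v_*$ and never contains zero on $[v_*,\min\{a,y\}]$. So it is strictly negative throughout that interval. It would be strictly positive at $z=a$, so $y<a$. The monotonicity argument just given then shows that all types below $y$ optimally reject.

Finally, consider Proposer. Conforming yields $R(y)$. A one-shot deviation in case 1 or 3 yields at most $R(y)$ by (6). One in case 4 yields $\delta R(y)$. In case 2, each type yields no more than she would by choosing immediately from $\{\max A,1\}$. That menu is feasible because $k\ge2$, and it is admissible with $z=v_*$. So this deviation also yields at most $R(y)$.

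**Step 3: A solution when $v_*=0$ and $k=\infty$.** Let $R(y):=\max_{A\ni0}G(A,0,y)$. Let $O(y)$ consist of the maximizing pairs $(A,0)$, and define $Q$ by (7). Its graph is compact by the maximum theorem and because $Q(y)\subseteq[0,y^2]$.

By the argument for case 3, any admissible pair of kind (ii), together with its continuation, induces a mechanism on $[0,y]$. By the remark preceding (3), that mechanism yields at most $R(y)$. So (6) holds.

**Step 4: A solution when $v_*>0$.** Choose $y_0\in(v_*,\min\{2v_*,\bar v\})$ so close to $v_*$ that
$$2u'(0)F(y_0)<[u(2v_*)-\beta]\min_{[\underline v,\bar v]}f,\qquad\text{where }\beta:=\max\{\delta u(2v_*),u(y_0)\}. \tag{8}$$
On $[v_*,y_0]$, set $R(y)=u(2v_*)F(y)$ and $Q(y)=\{u_V(2v_*,y)\}$. Let $O(y)$ contain all maximizers in (6).

To verify (6) and (7) on this interval, we rule out two sorts of pairs.

- For a pair of kind (ii), the types in $[z,y]$ choose $a=\min A\in(2v_*,2z]$. The types below $z$ contribute at most $\beta F(z)$.
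- For a pair of kind (i) in which some type below $y$ chooses $a>2v_*$, let $z$ instead denote the midpoint between $a$ and the next lower element of $A$. Then $v_*<a/2\le z\le y$. The types in $[z,y]$ choose $a$. Those below $z$ choose policies below $y$, and so contribute at most $\beta F(z)$.

In both cases, the pair's value minus $R(y)$ is at most
$$2u'(0)(z-v_*)F(y_0)-[u(2v_*)-\beta]F(z),$$
which is strictly negative by (8). Every other admissible pair yields at most $R(y)$, with equality exactly when almost all types below $y$ choose $2v_*$. This verifies (6) and (7).

Now suppose that we have a solution on $[v_*,y_1]$ for some $y_1\ge y_0$, with $R$ continuous and $O$ containing all maximizers. The admissible pairs with $z\le y_1$ form a compact set. In particular, a limit of pairs of kind (ii) with $z\downarrow v_*$ is of kind (i).

Let $y_2\le\bar v$ be the largest number with
$$u(1)[F(y_2)-F(y_1)]\le\tfrac12(1-\delta)R(y_0).$$
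For $y\in[y_1,y_2]$, define $R(y)$ and $O(y)$ by maximizing over that compact set, and define $Q(y)$ by (7). These definitions agree with the previous ones at $y_1$. By the maximum theorem, $R$ is continuous and $Q$ has a compact graph. Also, $R$ is nondecreasing.

A pair with $z\in(y_1,y]$ yields at most $\tfrac12(1-\delta)R(y_0)+\delta R(y)<R(y)$. So (6) holds on $[v_*,y_2]$, and $O$ still contains all maximizers.

Each extension other than the last adds the same positive probability mass, so finitely many reach $\bar v$. Each prescribed cutoff lies in an earlier block, which gives the third property in Step 1. This completes the proof of Theorem 2. ∎

### B.4. Why Is One Option Not Enough?

**Proof of Proposition 1.** Let $\rho\ge0$ be the supremum, over all beliefs and equilibria, of the payoff of the lowest type in the belief's support.

Fix a belief with lowest type $l$ and an equilibrium. Let $W_a(v)$ be type $v$'s value after offer $a$. It is continuous and nondecreasing in $v$, because all policies are nonnegative. If $a$ is rejected with positive probability, the lowest type $l'\ge l$ in the posterior's support has $W_a(l')\le\delta\rho$. Hence any offer with $W_a(l)>\delta\rho$ is accepted with probability one.

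Suppose $\rho>0$, and choose an equilibrium in which type $l$ obtains more than $\delta\rho$. Some first offer $a$ that is optimal for Proposer has $W_a(l)>\delta\rho$. It is accepted with probability one, so continuity gives $u_V(a,l)=W_a(l)>\delta\rho$. In particular, $a<2l\le1$. A slightly higher offer is then also accepted with probability one, which is a profitable deviation.

Thus $\rho=0$. Any offer $a\in(0,2\underline v)$ has $W_a(l)\ge u_V(a,l)>0$, so it is accepted with probability one. ∎
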